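\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Why Does More Regularization Sometimes Imply Fewer Degrees of Freedom?
Short Proofs of the Kaufman--Rosset Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularization raises the training error in the hope of lowering the optimism,
the amount by which that error understates prediction error. Kaufman and Rosset
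showed that this hope can be disappointed, and proved that it is justified in
two settings: (a) symmetric linear smoothers nested over convex sets, and (b)
least squares over a convex subset of a linear subspace, compared with least
squares over the subspace. We prove each of these theorems in a few lines,
directly from the definition of a nearest point. The first proof tests a single
eigenvector and needs no eigenvalue bounds or trace comparisons. The second
compares the fit at the data with the fit at the mean and needs no Jacobian or
Stein's lemma. Both apply to every data distribution with finite second moments,
so the original assumptions on the noise can be dropped.
\end{abstract}

\section{Introduction}

Let $y\in\R^n$ be a random data vector with mean $\mu$ and
$\E\|y\|^2<\infty$, where $\|\cdot\|$ is the Euclidean norm. A modeling approach
is a map $\muh:\R^n\to\R^n$ from data to fitted values. Its training error is
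$\|\muh(y)-y\|^2/n$, and its prediction error is
$\|\muh(y)-y^{\rm new}\|^2/n$ for an independent copy $y^{\rm new}$ of $y$. The
expected difference between the two is the \emph{optimism} \citep{Efron1983}.

Regularization replaces an approach by a smaller one nested in it. The training
error can only go up, so any gain must come from the optimism. \citet{KR} found
that the optimism may go up too, even for the lasso and constrained ridge
regression, and \citet{Janson2015} independently showed that it can be far from
monotone under nonconvex constraints. In the positive direction, \citet{KR}
proved two theorems that guarantee the expected ordering. The first concerns
symmetric linear smoothers and the second concerns convex constrained
regression. We give simpler proofs of both.

The proofs of \citet{KR} are the only ones we know in print; throughout, we refer
to the arXiv version of November 2013. For smoothers $S$ and $L$, they confine
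the eigenvalues to $[0,1]$, compare $\|Lz\|$ with $\|Sz\|$ on an eigenbasis of
$S$, pass to an eigenbasis of $L$ to get $\tr(L^2)\ge\tr(S^2)$, and combine this
with a second trace inequality. We replace these steps by one observation: a
positive eigenvalue of $S-L$ would let us improve an optimal fit by shrinking it.
For convex constraints, they factor the projection through the subspace, bound
the diagonal of its Jacobian, and invoke Stein's lemma \citep{Stein1981}. This
passage through the divergence is the customary route to the optimism of a
projection \citep{Meyer2000,Kato2009,TT2012,Chen2020}. We bound the integrand of
the optimism itself, so the divergence never enters.

The ingredients are classical. The comparison of training errors is taken from
\citet{KR}. Testing an eigenvector of a difference is a device from the textbook
proof that the matrix square root is monotone
\citep[see][Chapter~V]{Bhatia1997}. Inequality~\eqref{eq:firm} below is the firm
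nonexpansiveness of convex projections \citep[see][]{BC2011}, closely related to
Lemma~1 of \citet{TT2012}. Our contribution is the short route from these
ingredients to the theorems, and we prove what we use along the way.

Section~\ref{sec:concepts} fixes the definitions. Section~\ref{sec:sufficient}
states the two theorems, whose complete proofs are in the Appendix.
Section~\ref{sec:examples}, which the proofs do not use, gives lasso and ridge
counterexamples that can be checked by hand. Section~\ref{sec:discussion}
compares the arguments.

\section{Nesting and optimism}
\label{sec:concepts}

\subsection{Nesting}

We use the two notions of nesting of \citet{KR}. Minimizing the training error
over a set means choosing a point of that set nearest to the data.

\begin{definition}[Strict-sense nesting]
The approach $\muh^S$ is nested in $\muh^L$ in the strict sense if there are sets
$S\subseteq L\subseteq\R^n$ such that, for every $a\in\R^n$, the fits
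$\muh^S(a)$ and $\muh^L(a)$ are points nearest to $a$ in $S$ and in $L$,
respectively.
\end{definition}

To accommodate penalized methods, the second notion lets the sets vary with the
data, within one nested family.

\begin{definition}[Wide-sense nesting]
\label{def:wide}
Let $\mathcal Q$ be a nested family of subsets of $\R^n$, so that of any two
members one contains the other. The approach $\muh^S$ is nested in $\muh^L$ in
the wide sense if, for every $a\in\R^n$, there are members
$Q_S(a)\subseteq Q_L(a)$ of $\mathcal Q$ such that $\muh^S(a)$ and $\muh^L(a)$
are points nearest to $a$ in $Q_S(a)$ and in $Q_L(a)$, respectively. The nesting
is \emph{over convex sets} if the members of $\mathcal Q$ are convex.
\end{definition}

\subsection{Optimism and effective degrees of freedom}

Suppose that $\E\|\muh(y)\|^2<\infty$, and write $\varepsilon=y-\mu$. The
optimism of $\muh$ is
\[
 \omega=\frac1n\,\E\Bigl(\|\muh(y)-y^{\rm new}\|^2-\|\muh(y)-y\|^2\Bigr).
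\]
Expanding the squares leaves $(2/n)\,\E\ip{\muh(y)}{y-y^{\rm new}}$, and by
independence $y^{\rm new}$ may be replaced by $\mu$. As $\E\varepsilon=0$, we may
also subtract the constant $\muh(\mu)$ from the fit. Hence
\begin{equation}\label{eq:opt}
 \omega=\frac2n\,\E\ip{\muh(y)-\muh(\mu)}{\varepsilon},
\end{equation}
which is a form of the covariance formula of \citet{Efron2004}. When
$\cov(y)=\sigma^2I$, the effective degrees of freedom are
$\mathrm{df}=n\omega/(2\sigma^2)$. We write $\omega_S$ and $\omega_L$ for the
optimism of $\muh^S$ and $\muh^L$.

\section{Sufficient Conditions}
\label{sec:sufficient}

The following two results contain Theorems~1 and~2 of \citet{KR}, respectively.
In both, the only assumption on the data is $\E\|y\|^2<\infty$.

\begin{theorem}\label{thm:smoothers}
Let $\muh^S(y)=Sy$ and $\muh^L(y)=Ly$, where $S$ and $L$ are real symmetric
matrices. If $\muh^S$ is nested in $\muh^L$ in the wide sense over convex sets,
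then $L-S$ is positive semidefinite and $\omega_S\le\omega_L$.
\end{theorem}

The proof is in Appendix~\ref{app:smoothers}. The original theorem assumes
$\cov(y)=\sigma^2I$, and its proof gives $\tr(S)\le\tr(L)$. Here we obtain the
ordering of the matrices themselves, a property that is assumed in the theory of
ordered linear smoothers \citep{Kneip1994}. Since
$\omega_L-\omega_S=(2/n)\tr\{(L-S)\cov(y)\}$, the inequality is strict whenever
$S\ne L$ and $\cov(y)$ is nonsingular.

\begin{example}[the requirements on $\mathcal Q$]\label{ex:family}
Take $n=1$, $S=2$ and $L=1$, so that $\omega_S>\omega_L$ for any nonconstant $y$.
Let $Q_L(a)=\R$. The point $Sa$ is nearest to $a$ in $\{2a\}$, and also in
$\{x:|x|\ge2|a|\}$. As $a$ varies, the sets of the first kind are convex but not
nested, and those of the second kind are nested but not convex. Thus neither
requirement can be omitted.
\end{example}

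\begin{theorem}\label{thm:convex}
Let $\muh^S$ be nested in $\muh^L$ in the strict sense, where $L$ is a linear
subspace of $\R^n$ and $S\subseteq L$ is convex. Then $\omega_S\le\omega_L$.
\end{theorem}

The proof is in Appendix~\ref{app:convex}. The original theorem assumes in
addition that Stein's lemma applies to both approaches. Here the observations may
be dependent, heteroscedastic or discrete.

\begin{example}[convex penalties]\label{ex:penalty}
The same proof covers penalized regression. Let $R$ be a real convex function,
suppose that $\hat\beta(a)$ minimizes $\|a-X\beta\|^2+R(\beta)$ for each $a$, and
put $f(a)=X\hat\beta(a)$. Moving $\hat\beta(a)$ slightly towards $\hat\beta(b)$
cannot lower the criterion, so by convexity
\[
 2\ip{a-f(a)}{f(a)-f(b)}\ge R(\hat\beta(a))-R(\hat\beta(b)).
\]
When we add the same inequality with $a$ and $b$ exchanged, the penalties cancel
and we obtain \eqref{eq:firm}. The rest of Appendix~\ref{app:convex} applies
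unchanged, with $L$ the column space of $X$. In particular, the penalized lasso
never has more optimism than least squares on the same covariates.
\end{example}

\section{Counterexamples}
\label{sec:examples}

Theorem~\ref{thm:convex} does not order two convex constrained fits against each
other. \citet{KR} showed by simulation that this ordering can fail for the lasso
and for constrained ridge regression. We verify the same phenomena exactly, with
two observations. As in \citet{Janson2015}, we let the noise become small.

Let $y=\mu+\sigma z$ with $z\sim\mathcal N(0,\Sigma)$. The fits below satisfy
\eqref{eq:firm} and are therefore $1$-Lipschitz. If such a fit is differentiable
at $\mu$ with Jacobian $J$, then \eqref{eq:opt} and dominated convergence give
\begin{equation}\label{eq:limit}
 \frac{n\omega}{2\sigma^2}
 =\E\Bigl\langle\frac{\muh(\mu+\sigma z)-\muh(\mu)}{\sigma},\,z\Bigr\rangle
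 \longrightarrow\tr(J\Sigma)\qquad(\sigma\downarrow0).
\end{equation}
A strict inequality between two such limits holds for the optimism itself at all
sufficiently small $\sigma>0$.

\begin{example}[lasso counterexample]
Let $X$ have columns $(1,0)^T$ and $(2,2)^T$, and take $\mu=(4,-1)^T$ and
$\Sigma=I$. A vector $\beta$ minimizes $\|y-X\beta\|^2+\lambda\|\beta\|_1$ exactly
when $X^T(y-X\beta)$ is $\lambda/2$ times a subgradient of $\|\cdot\|_1$ at
$\beta$. At $y=\mu$ this gives
\[
\begin{array}{lll}
 \lambda=6: & \hat\beta=(1/2,\,1/4)^T, & X^T(y-X\hat\beta)=(3,3)^T,\\[2pt]
 \lambda=2: & \hat\beta=(3,\,0)^T, & X^T(y-X\hat\beta)=(1,0)^T.
\end{array}
\]
For $y$ near $\mu$, the same conditions show that the fits are $y-(3,-3/2)^T$ and
$(y_1-1,0)^T$. By \eqref{eq:limit}, the degrees of freedom tend to $2$ under the
heavier penalty and to $1$ under the lighter one.

The constrained form $\|\beta\|_1\le s$ has these same solutions at $y=\mu$ for
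$s=3/4$ and $s=3$. For $y$ near $\mu$, the first fit is the orthogonal projection
on an edge of the model set, while the second stays at the vertex $(3,0)^T$. The
limits are now $1$ for the smaller set and $0$ for the larger.
\end{example}

\begin{example}[ridge regression counterexample]
Take $X=\diag(3,1)$, $\mu=(20,20)^T$ and $\Sigma=\diag(1/100,1)$. The constraint
$\|\beta\|^2\le s$ on the fit $m=X\beta$ reads $m^TAm\le s$, where
$A=\diag(1/9,1)$. For $y$ outside this ellipse, $m=Wy$ with
$W=(I+\lambda A)^{-1}=\diag(w_1,w_2)$, and the equation $m^TAm=s$ determines
$\lambda>0$ as a smooth function of $y$. Put $q=Am$. Differentiation gives
$dm=W(dy-q\,d\lambda)$ and $q^Tdm=0$, whence
\[
 J=W-\frac{Wqq^TW}{q^TWq},\qquad 0\le J_{11}\le1,\qquad
 J_{22}=\frac{w_1w_2q_1^2}{w_1q_1^2+w_2q_2^2}.
\]
At $y=\mu$ we find
\[
\begin{array}{lllll}
 s=50: & \lambda=3, & W=\diag(3/4,1/4), & q=(5/3,5)^T, & J_{22}=1/16,\\[2pt]
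 s=136: & \lambda=1, & W=\diag(9/10,1/2), & q=(2,10)^T, & J_{22}=9/268.
\end{array}
\]
Since $1/16>9/268+1/100$, the limit \eqref{eq:limit} is greater for the smaller
ellipse.
\end{example}

\section{Discussion}
\label{sec:discussion}

Both proofs establish the deterministic inequality
\[
 \ip{\muh^S(a)-\muh^S(b)}{a-b}\le\ip{\muh^L(a)-\muh^L(b)}{a-b}
 \qquad(a,b\in\R^n),
\]
and then average it at $a=y$, $b=\mu$. This explains why the distribution of the
noise plays no role. The inequality is also necessary for a comparison valid
under all distributions: if $y$ equals $a$ or $b$ with probability $1/2$ each,
its two sides are $2n\omega_S$ and $2n\omega_L$.

The original arguments can be shortened in other ways, but at the price of outside
results. For Theorem~\ref{thm:smoothers}, one can first bound the spectra of $S$
and $L$ and then apply the monotonicity of the matrix square root to
$(I-L)^2\preceq(I-S)^2$. For Theorem~\ref{thm:convex}, one can note that the
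Jacobian has norm at most one and range in $L$, so that its trace is at most
$\dim L$. That argument still needs the almost everywhere differentiability of
Lipschitz maps, and Stein's lemma with its distributional assumptions.

The direct proofs also settle two small points in the arXiv text of \citet{KR}.
Their first proof places the origin in the model sets because $S0=0$. This alone
shows only that $0\in Q_S(0)$, as Example~\ref{ex:family} illustrates; comparing
$Q_S(v)$ with $Q_S(-v)$ supplies what is needed. Their second proof equates
$\|Pe_i\|$ with $P_{ii}$ for an orthogonal projection $P$, whereas
$\|Pe_i\|^2=P_{ii}$. The coordinatewise bound they derive is nevertheless
correct, being the inequality above with $a-b$ along the $i$th axis.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Proof of Theorem~\ref{thm:smoothers}}
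\label{app:smoothers}

\begin{proof}
Suppose that $Sv-Lv=tv$ for some $v\ne0$ and $t>0$. As $\mathcal Q$ is nested, we
may assume $Q_S(-v)\subseteq Q_S(v)$, replacing $v$ by $-v$ if necessary. The
convex set $Q_S(v)$ then contains $Sv$ and $-Sv$, and hence $Sv/(1+t)$. Therefore
\[
 \|v-Sv\|\;\le\;\Bigl\|v-\frac{Sv}{1+t}\Bigr\|
 \;=\;\frac{\|v-Lv\|}{1+t}\;\le\;\frac{\|v-Sv\|}{1+t}.
\]
The first step holds because $Sv$ is nearest to $v$ in $Q_S(v)$, the second
because $Sv=Lv+tv$, and the third because $Q_S(v)\subseteq Q_L(v)$. Since $t>0$,
all four terms vanish. Thus $Sv=v=Lv$, contradicting $tv\ne0$.

So the symmetric matrix $L-S$ has no negative eigenvalue, and by \eqref{eq:opt},
$\omega_L-\omega_S=(2/n)\,\E\ip{(L-S)\varepsilon}{\varepsilon}\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
\label{app:convex}

\begin{proof}
Write $f=\muh^S$, and let $a,b\in\R^n$. By convexity,
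$\|a-f(a)+t(f(a)-f(b))\|^2$ is minimized over $t\in[0,1]$ at $t=0$, so
$\ip{a-f(a)}{f(a)-f(b)}\ge0$. Adding the same inequality with $a$ and $b$
exchanged gives
\begin{equation}\label{eq:firm}
 \|f(a)-f(b)\|^2\le\ip{f(a)-f(b)}{a-b}.
\end{equation}
In particular $f$ is $1$-Lipschitz, so \eqref{eq:opt} applies to it.

Put $d=f(y)-f(\mu)\in L$ and $u=\muh^L(y)-\muh^L(\mu)$. Then $u$ is the orthogonal
projection of $\varepsilon$ on $L$, so $\ip{x}{\varepsilon}=\ip{x}{u}$ for all
$x\in L$. Using this and then \eqref{eq:firm},
\[
 \ip{u-d}{\varepsilon}
 =\|u-d\|^2+\bigl(\ip{d}{\varepsilon}-\|d\|^2\bigr)\ge0 .
\]
By \eqref{eq:opt}, the left side has expectation $n(\omega_L-\omega_S)/2$.
\end{proof}

\end{document}
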